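\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\WC}{\mathrm{WC}}
\newcommand{\WF}{\mathrm{WF}}
\renewcommand{\b}[1]{{\boldsymbol{#1}}}
\newcommand{\g}{\b{g}}
\newcommand{\hg}{\hat{\b{g}}}
\newcommand{\one}{\b{1}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\dotprod}[2]{\langle\, #1 \mid #2 \,\rangle}
\newcommand{\defn}[1]{\textsl{#1}}
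\newcommand{\para}[1]{\par\smallskip\noindent\underline{#1.}}
\DeclareMathOperator{\val}{val}

\title{Wigglyhedra by uncrossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of A.~Bapat and V.~Pilaud that the $\g$-vectors of wiggly arcs support a complete simplicial fan, and that this fan is the normal fan of the wigglyhedron, with its original inequalities and vertices. We first obtain a closed formula for the right-hand sides of these inequalities. It shows that two incompatible arcs are never tight at the same point. We then observe that a positively weighted set of compatible arcs is determined by its total $\g$-vector. These two facts give the fan and the polytope at once. The proof uses no cells, flips or wall crossings, and the pseudomanifold property of the wiggly complex comes out as a corollary.
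\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the wigglyhedron, a polytope constructed by A.~Bapat and V.~Pilaud~\cite{BP} from curves joining aligned points. We compute the right-hand sides of its facet inequalities in closed form, and derive its faces directly from these inequalities.

\bigskip
\para{The wigglyhedron}
Mark the points $0, \dots, n+1$ on a horizontal line. A \defn{wiggly arc} travels rightwards from one marked point to another, and avoids each point in between from above or from below. Two arcs are \defn{compatible} when they do not cross and neither starts where the other ends. Leaving aside two \defn{external} arcs, which are compatible with all arcs, the sets of pairwise compatible arcs form the \defn{wiggly complex}~$\WC_n$. Its maximal faces are the \defn{wiggly pseudotriangulations}. Each arc~$\alpha$ has a vector~$\g(\alpha)$ in a space~$\HH_{2n}$ of dimension~$2n-1$, and a number~$\kappa(\alpha)$ which counts its incompatibilities. Our goal is the main result of~\cite{BP}, stated in full in Theorem~\ref{thm:main}.

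\begin{theorem*}[\cite{BP}]
The $\g$-vectors realize~$\WC_n$ as a complete simplicial fan. This is the normal fan of the polytope~$\W_n \subset \HH_{2n}$ cut out by the inequalities $\dotprod{\g(\alpha)}{\b{x}} \le \kappa(\alpha)$. The vertex of~$\W_n$ given by a wiggly pseudotriangulation~$T$ is $\sum_{\alpha \in T} \kappa(\alpha) \, \b{c}(\alpha, T)$, where $(\b{c}(\alpha,T))_{\alpha \in T}$ is the basis dual to~$(\g(\alpha))_{\alpha \in T}$.
\end{theorem*}

The proof in~\cite{BP} has three stages. First, an Euler count of cells, a classification of wiggly pseudoquadrangles and an induction on flips show that~$\WC_n$ is a pseudomanifold with a connected flip graph. Next, the fan is obtained from a criterion of~\cite{DRS}, which requires the linear dependence at each flip and a vector covered exactly once. Finally, the polytope is obtained from the wall-crossing criterion of~\cite{CFZ}. Our proof needs neither the first stage nor the two criteria.

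\para{Combinatorics}
We set $\alpha_k = 1$ or~$-1$ according to whether~$\alpha$ passes above or below~$k$. Reading these signs as binary digits, we find that~$\kappa$ is quadratic.

\begin{proposition*}
Let $\varphi(k) := 2^n k - 2^k + 2^{n+1-k}$. Every wiggly arc~$\alpha$ from~$i$ to~$j$ satisfies
\[
\kappa(\alpha) = \varphi(j) - \varphi(i) + 2^n \Big( 1 - \sum_{i < m < k < j} 2^{m-k} \alpha_m \alpha_k \Big).
\]
\end{proposition*}

\para{Polyhedral geometry}
The theorem then rests on two properties:
\begin{itemize}
\item \defn{uncrossing} (Lemma~\ref{lem:uncrossing}): two incompatible arcs can be traded for a positive combination of arcs with the same total~$\g$ and a smaller total~$\kappa$,
\item \defn{uniqueness} (Lemma~\ref{lem:uniqueness}): a positive combination of the arcs of a face of~$\WC_n$ is determined by its total~$\g$.
\end{itemize}
By the first, the inequalities which are tight at a vertex of~$\W_n$ form a face of~$\WC_n$. By the second, they are linearly independent, and every face of~$\WC_n$ is tight at some vertex. The only result that we quote is the textbook description of the normal fan of a polytope.

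\para{Related work}
The two linear relations used for uncrossing, and the corresponding inequalities, are established in~\cite{BP} for arcs exchanged by a flip. Heights obtained by summing compatibility degrees come from~\cite{HPS, PPP}. The closest model for our argument is the work of V.~Danilov, A.~Karzanov and G.~Koshevoy~\cite{DKK} on flows in framed graphs. They decompose a flow uniquely into non-crossing routes, and prove regularity by exchanging the tails of crossing routes. The last step of Lemma~\ref{lem:uniqueness} reproves a special case of their uniqueness statement. In that setting, quadratic heights weighted by the powers of a small parameter are used in~\cite{DKK, GMPTY}. Our formula shows that~$\kappa$ itself has this shape, with parameter~$1/2$, and it also handles pointedness, which is not a constraint there.

Showing that tight inequalities are pointed and non-crossing is the approach of G.~Rote, F.~Santos and I.~Streinu~\cite{RSS} for points in general position, and deriving a fan from unique expansions goes back at least to~\cite{FZ}. The differences of weights used in Lemma~\ref{lem:uniqueness} are modeled on Dynnikov's coordinates for laminations~\cite{Dyn}. See also~\cite{BDL}, where complexes of pointed pseudotriangulations of arbitrary point sets are related to measured foliations and studied up to piecewise linear homeomorphism.

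\section{Wiggly arcs and incompatibility numbers}
\label{sec:combinatorics}

Throughout, $n$ is a positive integer and $[n] := \{1, \dots, n\}$. The intervals~$[i,j]$ and~${]i,j[}$ consist of integers. In this section, we recall the definitions of~\cite{BP} (Section~\ref{subsec:arcs}), encode arcs by pairs of dyadic numbers (Section~\ref{subsec:binary}), and compute~$\kappa$ (Section~\ref{subsec:kappa}).

\subsection{Wiggly arcs and the wiggly complex}
\label{subsec:arcs}

We work with arcs through their sign sequences.

\begin{definition}
Given $0 \le i < j \le n+1$ and a decomposition ${]i,j[} = A \sqcup B$, the \defn{(wiggly) arc} $\alpha = (i,j,A,B)$ \defn{starts} at~$i$, \defn{ends} at~$j$, and \defn{passes above}~$A$ and \defn{below}~$B$. We set $\alpha_k := 1$ for~$k \in A$, $\alpha_k := -1$ for~$k \in B$, and $\alpha_k := 0$ for all other~$k$. An arc is \defn{internal} unless it is one of the two \defn{external} arcs $\alpha_\mathrm{top} := (0, n+1, [n], \varnothing)$ and $\alpha_\mathrm{bot} := (0, n+1, \varnothing, [n])$.
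\end{definition}

\begin{definition}
\label{def:degree}
Consider two arcs $\alpha = (i,j,A,B)$ and $\alpha' = (i',j',A',B')$. Their \defn{number of crossings} is the number of sign changes, zeros being skipped, in the sequence
\begin{equation}
\label{eq:difference}
(\alpha_k - \alpha'_k)_{k \in [i,j] \cap [i',j']}.
\end{equation}
They are \defn{non pointed} if $j = i'$ or $j' = i$, in which case they have no crossing. Their \defn{incompatibility degree}~$\delta(\alpha, \alpha')$ is~$1$ if they are non pointed, and is their number of crossings otherwise. They are \defn{compatible} if $\delta(\alpha, \alpha') = 0$. Summing over all arcs~$\alpha'$ gives the \defn{incompatibility number} $\kappa(\alpha) := \sum_{\alpha'} \delta(\alpha, \alpha')$.
\end{definition}

\begin{remark}
This is the least possible number of crossings of the two curves. Indeed, a non-zero term of~\eqref{eq:difference} dictates which curve is higher at abscissa~$k$, while at a zero term the curves share an endpoint or can be drawn in either order. The parenthetical formula for the number of crossings in~\cite{BP} must also be read with zeros skipped: the arcs $(0,4,\{1,2\},\{3\})$ and $(0,4,\{2,3\},\{1\})$ cross once, and their sequence is $(0,2,0,-2,0)$.
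\end{remark}

\begin{definition}
The faces of the \defn{wiggly complex}~$\WC_n$ are the sets of pairwise compatible internal arcs. Its inclusion maximal faces are the \defn{wiggly pseudotriangulations}.
\end{definition}

The external arcs are compatible with all arcs, so $\kappa(\alpha_\mathrm{top}) = \kappa(\alpha_\mathrm{bot}) = 0$. They belong to every pseudotriangulation in the convention of~\cite{BP}, and we simply omit them.

\subsection{Binary coordinates}
\label{subsec:binary}

The \defn{value} of a possibly empty word $w = w_1 \cdots w_d$ on~$\{-1,1\}$ is $\val(w) := \sum_{p=1}^d 2^{-p} w_p$. For~$N \ge 0$, the map~$\val$ is a bijection from the words of length at most~$N$ to
\[
V_N := \{ x \in 2^{-N}\Z \mid -1 < x < 1 \},
\]
and it is increasing for the lexicographic order on words padded with zeros. This follows by induction on~$N$: as $\val(w) = (w_1 + \val(w_2 \cdots w_d))/2$, the words beginning with~$-1$, the empty word, and the words beginning with~$1$ give respectively the negative, zero, and positive elements of~$V_N$.

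\begin{definition}
An arc $\alpha = (i,j,A,B)$ \defn{reaches}~$k$ if $i < k \le j$. Its \defn{left} and \defn{right values} at~$k$ are then
\[
\ell_k(\alpha) := \val(\alpha_{k-1} \cdots \alpha_{i+1}) = \sum_{m < k} 2^{m-k} \alpha_m
\quad\text{and}\quad
r_k(\alpha) := \val(\alpha_k \cdots \alpha_{j-1}) = \sum_{m \ge k} 2^{k-1-m} \alpha_m.
\]
Two arcs~$\alpha$ and~$\alpha'$ \defn{cross at}~$k$ if both reach~$k$ and $\big( \ell_k(\alpha) - \ell_k(\alpha') \big) (\alpha_k - \alpha'_k) < 0$.
\end{definition}

\begin{lemma}
\label{lem:binary}
\begin{enumerate}[(i)]
\item For $k \in [n+1]$, the map $(\ell_k, r_k)$ is a bijection from the arcs reaching~$k$ to $V_{k-1} \times V_{n+1-k}$, and~$\alpha_k$ is the sign of~$r_k(\alpha)$.
\item The number of crossings of two arcs is the number of~$k$ at which they cross.
\end{enumerate}
\end{lemma}

\begin{proof}
An arc reaching~$k$ amounts to two arbitrary words, of lengths at most~$k-1$ and~$n+1-k$. This gives~(i).

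For~(ii), the points~$k$ reached by both~$\alpha$ and~$\alpha'$ are all the indices of~\eqref{eq:difference} but the first. For such a~$k$, the difference $\ell_k(\alpha) - \ell_k(\alpha')$ has the sign of the last non-zero $\alpha_m - \alpha'_m$ with~$m < k$, and vanishes if there is none. This~$m$ is an index of~\eqref{eq:difference}: this is clear if~$i = i'$, and otherwise the two sign sequences differ at~$\max(i,i')$. Hence the arcs cross at~$k$ exactly when the term of~\eqref{eq:difference} indexed by~$k$ and the previous non-zero term have opposite signs.
\end{proof}

\subsection{Incompatibility numbers}
\label{subsec:kappa}

Counting crossings now amounts to counting grid points in rectangles. We define
\[
\varphi(k) := 2^n k - 2^k + 2^{n+1-k}
\qquad\text{and}\qquad
q(\alpha) := \sum_{m < m'} 2^{m-m'} \alpha_m \alpha_{m'}.
\]

\begin{proposition}
\label{prop:kappa}
Any arc $\alpha = (i,j,A,B)$ satisfies $\kappa(\alpha) = \varphi(j) - \varphi(i) + 2^n \big( 1 - q(\alpha) \big)$.
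\end{proposition}

\begin{proof}
We list the contributions to~$\kappa(\alpha)$ using Lemma~\ref{lem:binary}.
\begin{itemize}
\item For $i < k < j$, an arc~$\alpha'$ reaching~$k$ crosses~$\alpha$ at~$k$ if and only if $\alpha_k \ell_k(\alpha') > \alpha_k \ell_k(\alpha)$ and $\alpha_k r_k(\alpha') \le 0$. There are $\big( 2^{k-1} (1 - \alpha_k \ell_k(\alpha)) - 1 \big) \, 2^{n+1-k}$ such arcs.
\item An arc~$\alpha'$ reaching~$j$ crosses~$\alpha$ at~$j$ if and only if $\ell_j(\alpha) - \ell_j(\alpha')$ is non-zero and~$r_j(\alpha')$ has the same sign. There are $(2^j - 2)(2^{n+1-j} - 1)$ such arcs.
\item There are $2^{n+1-j} - 1$ arcs starting at~$j$, and $2^i - 1$ arcs ending at~$i$.
\end{itemize}
As $\sum_{i < k < j} \alpha_k \ell_k(\alpha) = q(\alpha)$, the first item contributes $2^n \big( j - i - 1 - q(\alpha) \big) - 2^{n+1-i} + 2^{n+2-j}$ in total. The other two contribute $2^{n+1} - 2^j - 2^{n+1-j} + 2^i$. The sum is the announced value.
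\end{proof}

\begin{example}
For~$n = 2$, the values of~$\varphi$ at $0,1,2,3$ are $7,6,6,5$. We get $\kappa = 4$ for $(1,2,\varnothing,\varnothing)$, $(0,3,\{1\},\{2\})$ and $(0,3,\{2\},\{1\})$, and $\kappa = 3$ for the six other internal arcs.
\end{example}

\section{Wiggly fan and wigglyhedron}
\label{sec:geometry}

In this section, we recall how to read a normal fan from inequalities (Section~\ref{subsec:polyhedral}) and state the theorem (Section~\ref{subsec:gvectors}). We then establish uncrossing and uniqueness (Section~\ref{subsec:lemmas}), and conclude (Section~\ref{subsec:wigglyhedron}).

\subsection{Polyhedral geometry}
\label{subsec:polyhedral}

The \defn{normal cone} of a vertex~$\b{x}$ of a polytope consists of the vectors~$\b{y}$ for which~$\b{x}$ maximizes $\dotprod{\b{y}}{\cdot}$ on the polytope. These cones and their faces form the \defn{normal fan}, which is a complete fan. We need the following standard consequence of the Farkas lemma, see for instance~\cite[Chap.~7 and~8]{Sch}.

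\begin{proposition}
\label{prop:farkas}
Assume that finitely many inequalities $\dotprod{\b{y}_\iota}{\b{x}} \le h_\iota$ define a non-empty bounded subset of a Euclidean space. This subset is a polytope, hence the convex hull of its vertices. For each vertex~$\b{x}$, the vectors~$\b{y}_\iota$ such that $\dotprod{\b{y}_\iota}{\b{x}} = h_\iota$ span the space, and their non-negative combinations form the normal cone of~$\b{x}$.
\end{proposition}

We work in~$\R^{2n}$, with standard basis $\b{e}_1, \dots, \b{e}_{2n}$. Let~$\HH_{2n}$ be the hyperplane orthogonal to $\one := (1, \dots, 1)$. The vectors
\[
\b{u}_k := \b{e}_{2k-1} + \b{e}_{2k}
\qquad\text{and}\qquad
\b{v}_k := \b{e}_{2k-1} - \b{e}_{2k}
\qquad\text{for } k \in [n]
\]
form another basis of~$\R^{2n}$. We also set $\b{v}_0 := \b{v}_{n+1} := \b{0}$.

\subsection{\texorpdfstring{$\g$}{g}-vectors}
\label{subsec:gvectors}

In this basis, the definition of~\cite{BP} reads as follows.

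\begin{definition}
For an arc $\alpha = (i,j,A,B)$, let
\begin{equation}
\label{eq:g}
\hg(\alpha) := \b{v}_i - \b{v}_j + \sum_{k \in [n]} \alpha_k \b{u}_k.
\end{equation}
Its orthogonal projection to~$\HH_{2n}$ is the \defn{$\g$-vector}~$\g(\alpha)$. For a set~$D$ of arcs, $\g(D)$ denotes the family~$(\g(\alpha))_{\alpha \in D}$.
\end{definition}

As $\hg(\alpha_\mathrm{top}) = \one = -\hg(\alpha_\mathrm{bot})$, the external arcs have $\g$-vector~$\b{0}$. We can now state the result.

\begin{theorem}[\cite{BP}]
\label{thm:main}
Let $\W_n := \{ \b{x} \in \HH_{2n} \mid \dotprod{\g(\alpha)}{\b{x}} \le \kappa(\alpha) \text{ for all internal arcs } \alpha \}$.
\begin{enumerate}[(i)]
\item The cones $\R_{\ge 0} \, \g(D)$ for $D \in \WC_n$ form a complete simplicial fan~$\WF_n$ of~$\HH_{2n}$ which realizes~$\WC_n$. For each wiggly pseudotriangulation~$T$, the family~$\g(T)$ is a basis of~$\HH_{2n}$, whose dual basis is denoted by~$(\b{c}(\alpha, T))_{\alpha \in T}$.
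\item The set~$\W_n$ is a simple polytope of dimension~$2n-1$, with normal fan~$\WF_n$.
\item The vertices of~$\W_n$ are the points $\b{p}(T) := \sum_{\alpha \in T} \kappa(\alpha) \, \b{c}(\alpha, T)$, where~$T$ ranges over the wiggly pseudotriangulations. In particular, $\W_n$ is their convex hull.
\end{enumerate}
\end{theorem}

The adjective ``simplicial'', attached to~$\W_n$ in the statement of~\cite{BP}, applies to its normal fan and to its polar.

\subsection{Uncrossing and uniqueness}
\label{subsec:lemmas}

Our first lemma applies to any incompatible pair, whatever its number of crossings.

\begin{lemma}
\label{lem:uncrossing}
For any incompatible arcs~$\alpha$ and~$\alpha'$, there are arcs~$\beta$ and~$\beta'$, possibly external, and $\theta \in \{1, 1/2\}$ such that
\[
\g(\alpha) + \g(\alpha') = \theta \big( \g(\beta) + \g(\beta') \big)
\qquad\text{and}\qquad
\kappa(\alpha) + \kappa(\alpha') > \theta \big( \kappa(\beta) + \kappa(\beta') \big).
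\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:binary}\,(ii), the two arcs cross at some~$k$ or are non pointed.

\para{Crossing arcs}
Let $(\ell, r)$ and $(\ell', r')$ be the left and right values of~$\alpha$ and~$\alpha'$ at~$k$. As~$\alpha_k$ and~$\alpha'_k$ are the signs of~$r$ and~$r'$, we have $(\ell - \ell')(r - r') < 0$. Take $\theta = 1$, and let~$\beta$ and~$\beta'$ be the arcs with values $(\ell, r')$ and $(\ell', r)$ at~$k$.

For any arc~$\gamma$ reaching~$k$, the value~$\ell_k(\gamma)$ determines the start of~$\gamma$ and the~$\gamma_m$ with~$m < k$, while~$r_k(\gamma)$ determines its end and the~$\gamma_m$ with~$m \ge k$. Moreover, the terms of~$q(\gamma)$ with $m < k \le m'$ add up to $2 \ell_k(\gamma) r_k(\gamma)$. By~\eqref{eq:g} and Proposition~\ref{prop:kappa}, each of~$\g(\gamma)$ and $\kappa(\gamma) + 2^{n+1} \ell_k(\gamma) r_k(\gamma)$ is thus a function of~$\ell_k(\gamma)$ plus a function of~$r_k(\gamma)$. This gives the relation on $\g$-vectors, and
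\[
\kappa(\alpha) + \kappa(\alpha') - \kappa(\beta) - \kappa(\beta') = -2^{n+1} (\ell - \ell')(r - r') > 0.
\]

\para{Non pointed arcs}
Say that~$\alpha$ ends at~$k$ and~$\alpha'$ starts at~$k$. Take $\theta = 1/2$, and let~$\beta$ and~$\beta'$ be the two concatenations of~$\alpha$ and~$\alpha'$, passing above and below~$k$. Their $\hg$-vectors are $\hg(\alpha) + \hg(\alpha') \pm \b{u}_k$, which gives the relation on $\g$-vectors. The terms involving the index~$k$ cancel in $q(\beta) + q(\beta')$, so that $\big( q(\beta) + q(\beta') \big)/2 = q(\alpha) + q(\alpha') + \ell_k(\alpha) \, r_{k+1}(\alpha')$. Since values of words lie strictly between~$-1$ and~$1$, Proposition~\ref{prop:kappa} yields
\[
\kappa(\alpha) + \kappa(\alpha') - \big( \kappa(\beta) + \kappa(\beta') \big)/2 = 2^n \big( 1 + \ell_k(\alpha) \, r_{k+1}(\alpha') \big) > 0.
\qedhere
\]
\end{proof}

A \defn{compatible weighting}~$\lambda$ assigns weights $\lambda(\alpha) \ge 0$ to arcs in such a way that the arcs of positive weight are pairwise compatible. We write~$\lambda(X)$ for the total weight of a set~$X$ of arcs, and set $\g(\lambda) := \sum_\alpha \lambda(\alpha) \, \g(\alpha)$ and $\hg(\lambda) := \sum_\alpha \lambda(\alpha) \, \hg(\alpha)$.

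\begin{lemma}
\label{lem:uniqueness}
If two compatible weightings~$\lambda$ and~$\mu$ of the internal arcs satisfy $\g(\lambda) = \g(\mu)$, then~${\lambda = \mu}$.
\end{lemma}

\begin{proof}
Let~$S$ be the set of arcs starting at~$0$, and write $\hg(\lambda) - \hg(\mu) = c \one$ and $\lambda(S) - \mu(S) = d$. Extend~$\lambda$ and~$\mu$ by non-negative weights on the external arcs, so that $\mu - \lambda$ equals $(d+c)/2$ on~$\alpha_\mathrm{top}$ and $(d-c)/2$ on~$\alpha_\mathrm{bot}$. The extended weightings are compatible, and satisfy $\hg(\lambda) = \hg(\mu)$ and $\lambda(S) = \mu(S)$. It thus suffices to recover a compatible weighting~$\lambda$ of all arcs from~$\hg(\lambda)$ and~$\lambda(S)$.

\para{Weights at each point}
Let $s_k, t_k, a_k, b_k$ be the total weights of the arcs which start at~$k$, end at~$k$, pass above~$k$, and pass below~$k$. We know $s_0 = \lambda(S)$, and we know the coefficients in
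\[
\hg(\lambda) = \sum_{k \in [n]} \big( (s_k - t_k) \, \b{v}_k + (a_k - b_k) \, \b{u}_k \big).
\]
For $k \in [n]$, pointedness forces $\min(s_k, t_k) = 0$, so that $s_k - t_k$ determines~$s_k$ and~$t_k$. We then know $a_k + b_k = \sum_{m < k} s_m - \sum_{m \le k} t_m$, and therefore~$a_k$ and~$b_k$.

\para{Sweep from left to right}
For real numbers~$x$ and~$y$, let~$w_k(x)$ be the total weight of the arcs~$\alpha$ reaching~$k$ with $\ell_k(\alpha) = x$, and~$w_k(x,y)$ that of those which moreover have $\alpha_k = y$. We recover these numbers by induction on~$k$, starting from $w_1(0) = s_0$ and $w_1(x) = 0$ for~$x \ne 0$.

Assume that all~$w_k(x)$ are known for some~$k \in [n]$, and consider the sets
\[
X := \{ \alpha \text{ reaching } k \mid \ell_k(\alpha) \ge x \}
\qquad\text{and}\qquad
Y := \{ \alpha \text{ reaching } k \mid \alpha_k \ge y \}.
\]
We know~$\lambda(X)$ by assumption, and~$\lambda(Y)$ from $a_k, t_k, b_k$. Every arc of $X \ssm Y$ crosses every arc of $Y \ssm X$ at~$k$. One of these two sets thus has weight zero, so that
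\[
\lambda(X \cap Y) = \min \big( \lambda(X), \lambda(Y) \big).
\]
Taking differences in~$x$ and in~$y$, we obtain all~$w_k(x,y)$. They give all~$w_{k+1}(x)$, since $w_{k+1}(0) = s_k$ and $w_{k+1} \big( (x+y)/2 \big) = w_k(x,y)$ for $x \in V_{k-1}$ and $y = \pm 1$. At the last point, $w_{n+1}(x,0) = w_{n+1}(x)$.

Finally, an arc~$\alpha$ ending at~$j$ is determined by~$j$ and~$\ell_j(\alpha)$, so that $\lambda(\alpha) = w_j \big( \ell_j(\alpha), 0 \big)$.
\end{proof}

\subsection{Wigglyhedron}
\label{subsec:wigglyhedron}

It remains to combine the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set~$\W_n$ contains~$\b{0}$ since $\kappa \ge 0$. The inequality $\dotprod{\g(\alpha)}{\b{x}} \le \kappa(\alpha)$ also holds for the external arcs, where it reads $0 \le 0$.

\para{The set $\W_n$ is bounded}
Suppose that $\b{x} \in \HH_{2n}$ satisfies $\dotprod{\hg(\alpha)}{\b{x}} = \dotprod{\g(\alpha)}{\b{x}} \le 0$ for all arcs~$\alpha$. The arcs from~$k$ to~$k+1$ give $0 = \dotprod{\b{v}_0}{\b{x}} \le \dots \le \dotprod{\b{v}_{n+1}}{\b{x}} = 0$. The two arcs from~$k-1$ to~$k+1$ then give $\pm \dotprod{\b{u}_k}{\b{x}} \le 0$. Hence $\b{x} = \b{0}$, so~$\W_n$ is bounded and Proposition~\ref{prop:farkas} applies. For a vertex~$\b{x}$ of~$\W_n$, let~$T_\b{x}$ be the set of internal arcs~$\alpha$ with $\dotprod{\g(\alpha)}{\b{x}} = \kappa(\alpha)$.

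\para{Each $T_\b{x}$ is a face of $\WC_n$}
If $\alpha, \alpha' \in T_\b{x}$ were incompatible, Lemma~\ref{lem:uncrossing} would give
\[
\kappa(\alpha) + \kappa(\alpha') = \theta \dotprod{\g(\beta) + \g(\beta')}{\b{x}} \le \theta \big( \kappa(\beta) + \kappa(\beta') \big) < \kappa(\alpha) + \kappa(\alpha').
\]

\para{Each face $D$ of $\WC_n$ lies in some $T_\b{x}$}
The vector $\sum_{\alpha \in D} \g(\alpha)$ belongs to the normal cone of some vertex~$\b{x}$, so it is also a non-negative combination of~$\g(T_\b{x})$. By Lemma~\ref{lem:uniqueness}, the two combinations coincide. Hence $D \subseteq T_\b{x}$.

\para{Each $\g(T_\b{x})$ is a basis}
It spans~$\HH_{2n}$ by Proposition~\ref{prop:farkas}. The positive and negative parts of a linear dependence on~$\g(T_\b{x})$ are compatible weightings with the same image under~$\g$. By Lemma~\ref{lem:uniqueness}, they are equal, hence both zero.

\para{Conclusion}
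Exactly~$2n-1$ inequalities are tight at each vertex, and they are linearly independent. Thus~$\W_n$ is simple of dimension~$2n-1$. Its normal fan consists of the simplicial cones $\R_{\ge 0} \, \g(D)$ with~$D$ contained in some~$T_\b{x}$, that is, with $D \in \WC_n$. Distinct faces give distinct cones by Lemma~\ref{lem:uniqueness}. As the faces~$T_\b{x}$ all have the same size and every face lies in one of them, they are exactly the wiggly pseudotriangulations. This proves~(i) and~(ii). Expanding~$\b{x}$ in the basis dual to~$\g(T_\b{x})$ gives $\b{x} = \sum_{\alpha \in T_\b{x}} \dotprod{\g(\alpha)}{\b{x}} \, \b{c}(\alpha, T_\b{x}) = \b{p}(T_\b{x})$, which proves~(iii).
\end{proof}

The combinatorial facts from which the proof of~\cite{BP} starts now follow, as they hold for any simple polytope.

\begin{corollary}
The complex~$\WC_n$ is the boundary complex of the polar of~$\W_n$. In particular, each wiggly pseudotriangulation has~$2n-1$ internal arcs, each of these can be exchanged for exactly one other arc, and the resulting flip graph is connected.
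\end{corollary}

\end{document}
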